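# Ramanujan–Sato series of every degree and every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, Schultz and Ye proved that there are exactly eleven level 17 Ramanujan–Sato series for $1/\pi$ of degree at most 2. Later work extended the classification in degree at most 2 to other curves of genus zero. We remove the restrictions on both degree and genus. At level 17 we determine the Galois conjugacy classes of series in all degrees, and we list the 14 cubic, 88 quartic and 29 quintic series. For every Atkin–Lehner quotient of every $X_0(N)$ we classify the series, and we prove that the number of degree at most $d$ is asymptotic to an explicit constant times $d^3$.

## 1. Introduction

Write $q=e^{2\pi i\tau}$, $y=\operatorname{Im}\tau$ and $\theta=q\,d/dq$. A discriminant is a negative integer $D\equiv0,1\pmod 4$, not necessarily fundamental. Its class number is $h(D)$ and its Kronecker symbol is $\chi_D$.

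### Previous results

Huber, Schultz and Ye [HSY1] consider
$$z=\tfrac18\big(17E_2(17\tau)-E_2(\tau)\big),\qquad x=\Omega/z,$$
where $\Omega$ is the weight 2 newform of level 17. They show that $x$ is a Hauptmodul for $\Gamma_0(17)+$, and that $w=2z^{-1}\theta\log x$ satisfies
$$w^2=1-16x-66x^2-48x^3-127x^4. \tag{1}$$
The expansion $z=\sum A_nx^n=2+6x+66x^2+\cdots$ has radius of convergence $0.05122\ldots$, the positive root of this quartic. Their main theorem [HSY1, Theorem 4.7] says that exactly eleven singular values of $x$ in the disc of convergence have degree at most 2. Each gives a series for $1/\pi$.

The strongest later classifications that I know of are those of Huber, Schultz and Ye [HSY2] and of Campbell, Cooper and Ye [CCY]. The latter covers every $\Gamma_0(\ell)+$ of genus zero. Both are confined to genus zero and to degree at most 2. Particular cubic series were found by the Borweins [BB] and, at level 2, in [C1, C2].

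### Setting

Let $N\ge1$, and let $W$ be any group of Atkin–Lehner involutions $w_e$ of $X_0(N)$. Put $\Gamma=\langle\Gamma_0(N),W\rangle$ and $X=X_0(N)/W$, with its usual model over $\mathbb Q$. Fix

* a function $t\in\mathbb Q(X)$ with a simple zero at the cusp $\infty$ and no zero at any other cusp;
* a series $Z\in\mathbb Q[[q]]$ with nonzero constant term, such that $Z^k$ is a meromorphic modular form of weight $2k$ on $\Gamma$ for some $k\ge1$.

This includes the setting of [HSY1] and [CCY]. Such pairs exist for every $X$, whatever its genus: choose $t$ by weak approximation and take $Z=\theta\log t$.

Write $Z=\sum A_nt^n$. Let $R$ be the largest radius such that on $|t|<R$ the inverse series $q(t)$ converges, has $|q(t)|<1$, and avoids the zeros and poles of $Z^k$. Then $\sum A_nt^n$ converges for $|t|<R$.

Let $\mathcal D$ be the image of this disc under $q(t)$, and let $U$ be the image of $\mathcal D$ in $X(\mathbb C)$. The maps $\mathcal D\to U\to\{|t|<R\}$ are bijections. For $(t,Z)=(x,z)$ we shall see that $R$ is the full radius of convergence.

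A **singular series** is an identity
$$\sum_{n\ge0}A_n(B_1n+B_0)\,t(\tau)^n=\frac C\pi,\qquad q\in\mathcal D,$$
in which $\tau,t(\tau),B_0,B_1,C$ are algebraic and $(B_0,B_1)\ne(0,0)$. Proportional identities are identified.

We shall see that the linear factor can always be normalized to $n+\lambda$. The **degree** of the series is $[\mathbb Q(t(\tau),\lambda):\mathbb Q]$. Two series are **conjugate** if their pairs $(t(\tau),\lambda)$ are Galois conjugate. As in [HSY1], completeness always refers to singular series. I do not address identities with $\tau$ transcendental.

A CM point $\tau$ satisfies a unique equation $Na\tau^2+b\tau+c=0$ with integers $a>0$, $b$, $c$ and $\gcd(a,b,c)=1$. Its **discriminant** is $D=b^2-4Nac$.

### Results

**Theorem A (level 17).** *Take $(t,Z)=(x,z)$.*

1. *A singular series of discriminant $D$ exists if and only if $D$ is a square modulo 68 and*
$$|D|\ge172\quad\text{or}\quad |D|\in\{127,132,135,136,155,168\}.$$
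2. *The series of discriminant $D$ form one conjugacy class. Their degree is $h(D)/2$ if $17\,\|\,D$, and $h(D)$ otherwise.*
3. *The numbers of series of degree $1,2,3,4,5$ are exactly $1,10,14,88,29$. They are the identities*
$$\sum_{n\ge0}A_n(n+\lambda)x(\tau)^n=\frac{34a}{\pi\sqrt{|D|}\,w(\tau)},\qquad \lambda=\frac2{wz}\left(\frac{17a}{\pi\sqrt{|D|}}-\frac{\theta z}z\right),$$
*at the points $\tau=(-b+\sqrt D)/(34a)$ of Table 1.*

**Table 1.** The second and third columns list $|D|$ for the points with $a=1$. For these, $b$ runs over the solutions of $b^2\equiv D\pmod{68}$ in $(-17,17]$. The fourth column lists the remaining points as $(|D|,a,b)$.

| Degree | $17\nmid D$ (two series each) | $D\equiv0\bmod 17$ (one series each) | $a\ge2$ |
|---|---|---|---|
| 1 | none | 187 | none |
| 2 | 427 | 136, 323, 340, 408, 595, 1003, 1411 | (408,2,0) |
| 3 | 172, 268, 307, 331, 883 | 204, 459, 748, 2227 | none |
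| 4 | 132, 155, 168, 195, 196, 203, 208, 219, 220, 240, 256, 259, 280, 288, 291, 315, 355, 372, 387, 400, 475, 603, 627, 667, 715, 723, 763, 795, 1012, 1243, 1555 | 272, 544, 612, 952, 1275, 1360, 1428, 1632, 1683, 1768, 2788, 2907, 3315, 4267, 5083, 6307 | (952,2,0), (1012,2,±22), (1360,4,0), (1428,2,34), (1428,3,0), (1632,3,0), (1768,2,0), (2788,2,34), (3315,3,51) |
| 5 | 127, 179, 188, 412, 443, 508, 523, 739, 1123, 1747, 2347 | 476, 1819, 2363, 3859, 7123 | (2363,3,±17) |

The first two rows are the main theorem of [HSY1].

**Theorem B (all levels and genera).** *Let $\Gamma,t,Z$ be as in the setting above.*

1. *The singular series correspond bijectively to the CM points of $U$. The series at $\tau$ is*
$$\sum_{n\ge0}A_n(n+\lambda)t^n=\frac{Z}{2\pi y\,\theta\log t},\qquad \lambda=\frac{(2\pi y)^{-1}-\theta\log Z}{\theta\log t}. \tag{2}$$
2. *With finitely many exceptions its degree is $\kappa\,h(D)$, where $\kappa$ is the explicit power of 2 in Proposition 2. If $t$ is a Hauptmodul, every exception has $|D|\le4N$.*
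3. *Let $\mu$ be the hyperbolic probability measure on $X$. As $d\to\infty$,*
$$\#\{\text{conjugacy classes of series of degree}\le d\}\sim c_\Gamma\,d^2,$$
$$\#\{\text{series of degree}\le d\}\sim\tfrac23\,\mu(U)\,c_\Gamma\,d^3,$$
*where*
$$c_\Gamma=\frac{\pi^2}2\,\gamma_\Gamma\prod_{p\nmid N}\left(1+\frac1{p^2}-\frac1{p^3}\right)$$
*and $\gamma_\Gamma$ is the positive rational number defined in (5).*

*If $N$ is squarefree and $W$ is the full Atkin–Lehner group, then $\kappa=2^{-r}$, where $r$ counts the primes dividing $\gcd(N,D)$ but not the conductor of $D$. In this case*
$$\gamma_\Gamma=\prod_{p\mid N}\frac{p^3+5p^2-3p-1}{2p^3}.$$

Identity (2) is classical; see [CCL] and [Be]. The degree of a CM point is computed by standard methods; compare [GKZ] and [CY]. The new results are Theorem A beyond degree 2, the determination of the degrees of the series when $t$ is not a Hauptmodul, and the asymptotic formulas. The count adapts the approach of Soundararajan [So] to imaginary quadratic fields of bounded class number.

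## 2. One series for each CM point

**Proof of Theorem B(1).** If $\tau$ and $t(\tau)$ are algebraic, then so is $j(\tau)$. By Schneider's theorem, $\tau$ is a CM point.

Conversely, let $\tau$ be a CM point with $q\in\mathcal D$. Then $t(\tau)$ is algebraic, and both $Z$ and $\theta\log t$ are finite and nonzero at $\tau$. The chain rule gives $\sum nA_nt^n=\theta Z/\theta\log t$, which proves (2). Since $(Z/\theta\log t)^k\in\mathbb Q(X)$ and $y$ is algebraic, the right side of (2) is an algebraic multiple of $1/\pi$. Lemma 1 below shows that $\lambda$ is algebraic.

For uniqueness, take any singular series at $\tau$ and subtract $B_1$ times (2). This shows that $(B_0-B_1\lambda)\,\pi Z(\tau)$ is algebraic.

Choose $\omega$ so that the lattice $\omega(\mathbb Z+\mathbb Z\tau)$ has algebraic invariants. Then $\Delta(\tau)\in\overline{\mathbb Q}^\times(\omega/\pi)^{12}$. Since $Z^{6k}/\Delta^k\in\mathbb Q(X_0(N))$, we get $\pi Z(\tau)\in\overline{\mathbb Q}^\times\omega^2/\pi$. By Chudnovsky's theorem [Ch], $\pi$ and a nonzero period of a CM elliptic curve over $\overline{\mathbb Q}$ are algebraically independent. Hence $\pi Z(\tau)$ is transcendental, and $B_0=B_1\lambda$. ∎

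**Lemma 1.** *The function $\lambda$ in (2) is $\Gamma$-invariant. For a CM point $P\in U$ and $\sigma\in\operatorname{Aut}(\mathbb C)$ we have $\lambda(P^\sigma)=\lambda(P)^\sigma$. In particular $\lambda(P)\in\mathbb Q(P)$.*

*Proof.* The numerator and denominator of $\lambda$ both transform with weight 2 under $\Gamma$. Put $E_2^*=E_2-3/(\pi y)$. Then
$$\lambda=\frac{g-E_2^*/6}{\theta\log t},\qquad g=\frac1{6k}\,\theta\log\frac{\Delta^k}{Z^{6k}}.$$
Both $g$ and $\theta\log t$ are meromorphic weight 2 forms on $\Gamma_0(N)$ with rational $q$-expansions. View them as functions of an elliptic curve, a cyclic subgroup of order $N$ and a differential. By the $q$-expansion principle they commute with $\operatorname{Aut}(\mathbb C)$.

The same is true of $E_2^*$ on CM curves [Ka, Chapter IV]. Indeed, $E_2^*$ records the position of $H^{0,1}$ in $H^1_{\rm dR}$, and for a CM curve this line is an eigenspace of the endomorphisms. The lemma follows. ∎

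## 3. Degrees

Attach to a CM point the **label**
$$\ell=(b\bmod 2N,\ m_1,\ m_2),\qquad m_1=\gcd(N,b,a),\quad m_2=\gcd(N,b,c).$$
Gross, Kohnen and Zagier [GKZ, §I.1] prove the following. The discriminant and the label are $\Gamma_0(N)$-invariant. The labels of discriminant $D$ are exactly the triples $(\rho\bmod 2N,m_1,m_2)$ with
$$\rho^2\equiv D\pmod{4N},\qquad \gcd(m_1,m_2)=1,\qquad m_1m_2=\gcd\Big(N,\rho,\frac{\rho^2-D}{4N}\Big).$$
Each of these labels belongs to exactly $h(D)$ points of $X_0(N)$ of discriminant $D$.

Put $\bar\ell=(-\rho,m_1,m_2)$. Let $w_e$ act on labels in two ways at once. It replaces $\rho$ by the class congruent to $-\rho$ modulo $2e$ and to $\rho$ modulo $2N/e$. It also exchanges the $p$-parts of $m_1$ and $m_2$ for each $p\mid e$. Let $W_\ell$ be the stabilizer of $\ell$ in $W$.

**Proposition 2.** *The Galois orbits of CM points of discriminant $D$ on $X$ correspond bijectively to the sets of labels $W\ell\cup W\bar\ell$. If $|D|>4N$, the corresponding orbit has $\kappa(\ell)h(D)$ points, where*
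$$\kappa(\ell)=\begin{cases}1/|W_\ell|&\text{if }\bar\ell\in W\ell,\\ 2/|W_\ell|&\text{otherwise.}\end{cases}$$

*Proof.* Let $K=\mathbb Q(\sqrt D)$. The point $\tau$ represents $(E,C)=(\mathbb C/L,\ L'/L)$, where $L=\mathbb Z+\mathbb Z\tau$ and $L'=N^{-1}\mathbb Z+\mathbb Z\tau$.

The elements of $K$ preserving both lattices form the order $\mathcal O=\mathbb Z[Na\tau]$, which has discriminant $D$. By the main theorem of complex multiplication, $\operatorname{Gal}(\overline{\mathbb Q}/K)$ acts on such points by multiplying $(L,L')$ by finite ideles of $K$. The stabilizer is $K^\times\widehat{\mathcal O}^\times$, so the orbit has $h(D)$ points.

The label has an intrinsic description. The class $b\bmod 2N$ is the unique one for which $(-b+\sqrt D)/2\in\mathcal O$ annihilates $C$. Moreover
$$m_2=[\operatorname{End}E:\mathcal O],\qquad m_1=[\operatorname{End}(E/C):\mathcal O].$$
So $\operatorname{Gal}(\overline{\mathbb Q}/K)$ preserves labels. Comparing sizes, we see that its orbits are exactly the sets of points with a given label.

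Complex conjugation sends $\tau$ to $-\bar\tau$, and hence $\ell$ to $\bar\ell$.

The involution $w_e$ replaces $(L_p,L_p')$ by $(L_p',N^{-1}L_p)$ for $p\mid e$, and changes nothing at other primes. This exchanges the $p$-parts of the two indices. The element $(-b+\sqrt D)/2$ has trace $-b$ and annihilates $L'/L$, so it acts as $-b$ on $N^{-1}L/L'$. That quotient is therefore annihilated by $(b+\sqrt D)/2$. Thus $w_e$ acts on labels as described above, and the first assertion follows.

Suppose that some $w_e\ne1$ fixes a point of discriminant $D$ on $X_0(N)$. Then $\mathcal O\setminus\mathbb Z$ contains an element of norm $e$, which forces $|D|\le4e\le4N$. So for $|D|>4N$ the group $W$ acts freely on these points. The orbit on $X$ then has $|W\ell\cup W\bar\ell|\,h(D)/|W|$ points, as claimed. ∎

**The squarefree case.** Suppose that $N$ is squarefree and $W$ is the full group. Labels decompose into local labels at the primes $p\mid N$. Let $f$ be the conductor of $D$. The possibilities, which also hold for $p=2$, are as follows.

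| Condition | Density among discriminants | Local labels |
|---|---|---|
| $\chi_D(p)=-1$ | $(p-1)/(2p)$ | none |
| $\chi_D(p)=1$ | $(p-1)/(2p)$ | two, exchanged by $w_p$ |
| $\chi_D(p)=0$, $p\nmid f$ | $(p-1)/p^2$ | one |
| $p$ divides $f$ | $1/p^2$ | two, exchanged by $w_p$ |

Hence, if $D$ is a square modulo $4N$, there is exactly one Galois orbit of discriminant $D$, and $\kappa=2^{-r}$.

When $t$ is not a Hauptmodul, $t(P)$ might generate a smaller field than $P$. The next lemma shows that this happens only finitely often.

**Lemma 3.** *There are only finitely many pairs of distinct CM points $P,P'\in X$ with $t(P)=t(P')$.*

*Proof.* Suppose otherwise. Then some irreducible component $V$ of the curve $\{t(P)=t(P')\}\subset X\times X$, other than the diagonal, contains infinitely many pairs of CM points. Since $t$ is a finite map, $V$ dominates both factors.

André's theorem [An] states that an irreducible curve in $Y(1)^2$ which dominates both factors and contains infinitely many pairs of CM points is a modular correspondence. Lift $V$ to $X_0(N)^2$ and project to $X(1)^2$. The theorem shows that $V$ contains the image of $\{(\tau,M\tau)\}$ for some $M\in\mathrm{GL}_2^+(\mathbb Q)$.

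Letting $\tau\to i\infty$ gives $(\infty,M\infty)\in V$. So $t$ vanishes at the cusp $M\infty$, and by hypothesis this cusp is $\infty$. But $t$ has a simple zero at $\infty$, so it is injective near $\infty$. The diagonal is therefore the only component through $(\infty,\infty)$, a contradiction. ∎

**Proof of Theorem B(2).** Lemma 1 gives
$$\mathbb Q(t(P))\subseteq\mathbb Q(t(P),\lambda(P))\subseteq\mathbb Q(P).$$
If the outer fields differ, some conjugate $P'\ne P$ has $t(P')=t(P)$. By Lemma 3 this happens for only finitely many $P$, and it never happens for a Hauptmodul. Now apply Proposition 2. ∎

By Lemmas 1 and 3, apart from finitely many exceptions, two series are conjugate exactly when their points are. For a Hauptmodul there are no exceptions.

## 4. Counting

Let $N'=N^2$ if $N$ is odd, and $N'=4N^2$ if $N$ is even. The labels of $D$, together with the operations on them, depend only on $D\bmod N'$. (For odd $N$, identify $\rho$ with its class modulo $N$.) The values $\chi_D(p)$ for $p\mid N$ also depend only on $D\bmod N'$.

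**Lemma 4.** *Let $\mathcal A$ be the set of discriminants in one residue class modulo $N'$, and let $\delta>0$ be its density among all discriminants. Write $\chi(p)$ for the common value of $\chi_D(p)$ on $\mathcal A$ when $p\mid N$. For fixed $\kappa>0$,*
$$\#\{D\in\mathcal A:\kappa h(D)\le d\}\sim\frac{\pi^2\delta\,d^2}{2\kappa^2}\prod_{p\mid N}\Big(1-\frac{\chi(p)}p\Big)^2\prod_{p\nmid N}\Big(1+\frac1{p^2}-\frac1{p^3}\Big).$$

*Proof.* Put $L_D=\sum_n\chi_D(n)/n$ and $L_D(u)=\prod_{p\le u}(1-\chi_D(p)/p)^{-1}$. We first establish two estimates.

*A negative moment.* Granville and Soundararajan [GS, Theorem 2 and the remark following it] show that $\sum L_{D_0}^{-4}\ll H$, where the sum is over fundamental discriminants with $|D_0|\le H$. Since $L_{D_0f^2}\ge L_{D_0}\varphi(f)/f$, it follows that
$$\sum_{|D|\le H}L_D^{-4}\ll\sum_f\Big(\frac f{\varphi(f)}\Big)^4\frac H{f^2}\ll H. \tag{3}$$

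*Approximation by short Euler products.* We claim that
$$\lim_{u\to\infty}\ \limsup_{H\to\infty}\ \frac1H\sum_{|D|\le H}|L_D-L_D(u)|^2=0. \tag{4}$$
Fix $u$. By the Pólya–Vinogradov inequality, uniformly for $|D|\le H$,
$$L_D-L_D(u)={\sum_{n\le H^{2/3}}}'\ \frac{\chi_D(n)}n+o(1),$$
where the sum is restricted to $n$ having a prime factor greater than $u$. Square this sum and sum over $D$.

If $mn$ is not a square, Pólya–Vinogradov in the variable $D$ gives $\sum_{|D|\le H}\chi_D(mn)\ll\sqrt{mn}\log(2mn)$. These terms contribute $O(H^{2/3}\log H)$ in total. If $mn=l^2$, then $l>u$. These terms contribute at most $H\sum_{l>u}\sigma_0(l^2)/l^2$, where $\sigma_0$ is the divisor function. This proves (4).

*The count.* For $D<-4$ we have $h(D)=\sqrt{|D|}\,L_D/\pi$. Put $H=(\pi d/\kappa)^2$. We must count the $D\in\mathcal A$ with
$$L_D\le(H/|D|)^{1/2}.$$
Fix $B>1$ and $0<\epsilon<1$. By (3), the number of such $D$ with $Y<|D|\le2Y$ is $O(H^2/Y)$. Summing dyadically, those with $|D|>BH$ number $O(H/B)$.

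By (4), if $u$ is large and then $H$ is large, we have $|L_D-L_D(u)|\le\epsilon B^{-1/2}$ for all but $\epsilon H$ of the discriminants with $|D|\le BH$. Up to an error $O(H/B+\epsilon H)$, our count therefore lies between the two numbers
$$\#\Big\{D\in\mathcal A:\ |D|\le H\min\big(B,\ (1\pm\epsilon)^2L_D(u)^{-2}\big)\Big\}.$$
The function $L_D(u)$ is periodic in $D$, and discriminants have density $1/2$ among the negative integers. So these numbers are asymptotic to
$$\tfrac12\,\delta H\ \mathbb E\min\big(B,\ (1\pm\epsilon)^2L_D(u)^{-2}\big),$$
where $\mathbb E$ denotes the mean over $\mathcal A$.

For $p\nmid N$ the values $\chi_D(p)$ are independent on $\mathcal A$. Each equals $0$ with probability $1/p$, and equals each of $\pm1$ with probability $(p-1)/(2p)$. Hence
$$\mathbb E\,(1-\chi_D(p)/p)^2=1+p^{-2}-p^{-3},\qquad \mathbb E\,(1-\chi_D(p)/p)^4=1+O(p^{-2}).$$
The second formula bounds $\mathbb E\,L_D(u)^{-4}$ uniformly in $u$. Removing the truncation at $B$ therefore changes the mean by $O(1/B)$. The first formula shows that $\mathbb E\,L_D(u)^{-2}$ tends to the product in the statement. Now let $H\to\infty$, then $u\to\infty$, and finally $\epsilon\to0$ and $B\to\infty$. ∎

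**Proof of Theorem B(3).** Define
$$\gamma_\Gamma=\text{the mean over all discriminants }D\text{ of}\quad \prod_{p\mid N}\Big(1-\frac{\chi_D(p)}p\Big)^2\sum_{W\ell\cup W\bar\ell}\kappa(\ell)^{-2}. \tag{5}$$
The sum runs over the distinct sets $W\ell\cup W\bar\ell$ of labels of $D$. This is a finite average over residue classes modulo $N'$, so it is rational. It is positive because every $D\equiv1\pmod{4N}$ has a label.

By Proposition 2 and Lemma 4, the number of Galois orbits of CM points on $X$ of size at most $d$ is asymptotic to $c_\Gamma d^2$. By partial summation, the total number of points in these orbits is asymptotic to $\frac23c_\Gamma d^3$.

We now use Duke's theorem [Du], in the form valid for arbitrary orders and levels [ELMV, Theorem 4.6]. It states that Galois orbits of CM points on $X_0(N)$ become equidistributed for the hyperbolic probability measure as $|D|\to\infty$. The same then holds on $X$.

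The set $U$ is open and nonempty. Its boundary lies in $\{|t|=R\}$, which has measure zero. So the proportion of an orbit that lies in $U$ tends to $\mu(U)>0$ as $|D|\to\infty$. In particular, all but finitely many orbits meet $U$. Together with parts (1) and (2) and the last remark of Section 3, this proves both asymptotic formulas.

In the squarefree case, the table in Section 3 expresses (5) as the product over $p\mid N$ of
$$\frac{p-1}{2p}\Big(1-\frac1p\Big)^2+4\,\frac{p-1}{p^2}+\frac1{p^2}=\frac{p^3+5p^2-3p-1}{2p^3}.\qquad∎$$

## 5. Level 17: proof of Theorem A

Part (2) follows from Section 3, once we know that every series has $|D|>68$. We show this below. The formula in part (3) is (2) with $\theta\log x=wz/2$. The main task is to decide which CM points lie in $\mathcal D$.

### The domain of convergence

Put
$$T=1/x=2q^{-1}+5+14q+28q^2+58q^3+\cdots,$$
and let $T^*$ be the sum of the five terms shown. Put $q_0=e^{-2\pi/\sqrt{17}}=0.21786\ldots$ and $T_0=T(q_0)$.

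**Lemma 5.** *We have $T_0=19.5235\ldots$, $R=1/T_0$, and*
$$\mathcal D=\{q:\ |q|<q_0,\ |T(q)|>T_0\},$$
*where $q=0$ is included. For $|q|\le q_0$,*
$$|T(q)-T^*(q)|\le0.365\,(|q|/q_0)^4. \tag{6}$$

*Proof.* We first show that the coefficients of $T$ are nonnegative. We have $T=2T_{17A}+5$, since the McKay–Thompson series $T_{17A}$ is the normalized Hauptmodul of $\Gamma_0(17)+$ [Bo].

Dong, Li and Mason [DLM] prove that, for each element $g$ of the Monster, the graded dimension of the $g$-twisted module of the moonshine module is a constant multiple of $T_g(-1/\tau)$. Fricke invariance gives $T_{17A}(-1/\tau)=T_{17A}(\tau/17)$. So the coefficients of $T_{17A}$ are proportional to dimensions. The leading coefficient is 1, so all of them are nonnegative.

The point $i/\sqrt{17}$ is fixed by the Fricke involution. Hence $\theta T$ and $w$ vanish at $q_0$. By (1), $T_0$ is the unique positive root of
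$$Q(T)=T^4-16T^3-66T^2-48T-127,$$
which is $19.5235\ldots$. Since $T^*(q_0)=19.1589\ldots$, nonnegativity of the coefficients gives (6).

Nonnegativity also gives $|T|\le T_0$ on the circle $|q|=q_0$. Let $|\xi|<1/T_0$. By Rouché's theorem, the holomorphic function $q-\xi\,qT(q)$ has exactly one zero in $|q|<q_0$. So $x$ maps the set in the statement biholomorphically onto the disc $|\xi|<1/T_0$.

The coefficient of $q^n$ in $z$, for $n\ge1$, lies between $0$ and $3n(n+1)/2$. On this set we therefore have $|z-2|\le3q_0/(1-q_0)^3<1.4$, so $z\neq0$. Thus $R\ge1/T_0$. Equality holds because $1/T_0$ is the radius of convergence of $\sum A_nx^n$ [HSY1, Corollary 3.6]. ∎

Modulo translation by integers, the CM points are the numbers $\tau=(-b+\sqrt D)/(34a)$ with
$$-17a<b\le17a,\qquad c=\frac{b^2-D}{68a}\in\mathbb Z,\qquad\gcd(a,b,c)=1. \tag{7}$$
For such a point,
$$q=\exp\Big(-\frac{\pi(\sqrt{|D|}+ib)}{17a}\Big).$$
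Two ranges can be settled at once.

* If $|D|\le68a^2$, then $|q|\ge q_0$, so $q\notin\mathcal D$. In particular every series has $|D|>68$.
* If $|D|\ge196a^2$, then $|q|<0.076$. By (6) and the triangle inequality $|T|>20$, so $q\in\mathcal D$.

In the remaining range we evaluate $T^*$ and use (6). Changing the sign of $b$ does not change $|T|$.

### Proof of part (1)

By (7), $D$ must be a square modulo 68. Conversely, every such $D$ has a point with $a=1$, and for $|D|\ge196$ that point lies in $\mathcal D$.

For $68<|D|<196$ only $a=1$ is possible, and there are 32 discriminants to test. Each entry below gives $(|D|,|b|)$ and then $|T^*(q)|$ to within $0.1$.

| | | | |
|---|---|---|---|
| (72,8): 8.4 | (76,14): 6.9 | (83,11): 8.2 | (84,16): 7.8 |
| (87,7): 11.2 | (100,6): 14.1 | (103,13): 9.9 | (104,10): 11.1 |
| (111,5): 16.9 | (115,15): 11.1 | (119,17): 11.5 | (120,4): 19.4 |
| (123,9): 14.2 | **(127,3): 21.5** | (128,12): 13.2 | **(132,2): 23.1** |
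| **(135,1): 24.0** | **(136,0): 24.3** | (140,8): 17.4 | (144,14): 14.9 |
| (151,11): 16.9 | (152,16): 15.7 | **(155,7): 20.7** | **(168,6): 23.8** |
| (171,13): 19.1 | **(172,10): 20.7** | **(179,5): 26.7** | **(183,15): 20.5** |
| **(187,17): 21.0** | **(188,4): 29.2** | **(191,9): 24.7** | **(195,3): 31.3** |

All but two entries differ from $T_0$ by more than $0.9$, so (6) decides them. The two close cases both lie outside $\mathcal D$:

* For $|D|=120$ we have $|T^*|<19.42$, and the error in (6) is less than $0.05$.
* For $|D|=171$ we have $|T^*|<19.08$, and the error is less than $0.02$.

Exactly the bold entries lie in $\mathcal D$. This proves part (1). ∎

### Proof of part (3)

By part (2), we need the discriminants allowed by part (1) for which either $17\,\|\,D$ and $h(D)\le10$, or $h(D)\le5$. For $D=D_0f^2$ with $D_0$ fundamental, we use the formula
$$h(D)=\frac{h(D_0)\,f}{[\mathcal O_{D_0}^\times:\mathcal O_D^\times]}\prod_{p\mid f}\Big(1-\frac{\chi_{D_0}(p)}p\Big). \tag{8}$$
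If $17\mid f$, then (8) gives $h(D)\ge6$, so this case does not occur.

The fundamental discriminants of each class number up to 100 are known unconditionally, by Watkins [Wa]. Those divisible by 17 with class number at most 10 are as follows.

| $h(D_0)$ | $-D_0$ |
|---|---|
| 2 | 51, 187 |
| 4 | 68, 136, 323, 340, 408, 595, 1003, 1411 |
| 6 | 2227 |
| 8 | 952, 1428, 1768, 2788, 3315, 4267, 5083, 6307 |
| 10 | 119, 1819, 2363, 3859, 7123 |

Applying (8) and part (1) to these gives the third column of Table 1. Applying (8) and part (1) to the fundamental discriminants with $h(D_0)\le5$ and $\chi_{D_0}(17)=1$ gives the second column. By the proof of part (1), all points with $a=1$ for these discriminants lie in $\mathcal D$.

It remains to solve (7) for these $D$ with $a\ge2$ and $68a^2<|D|$, which forces $a\le10$. We record the solutions as $(|D|,a,|b|)$. Those with $|D|\ge196a^2$ are
$$(952,2,0),\ (1012,2,22),\ (1428,2,34),\ (1768,2,0),\ (2363,3,17),\ (2788,2,34),\ (3315,3,51),$$
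and they all lie in $\mathcal D$. The other solutions, with $|T^*|$ to within $0.1$, are these.

| | | |
|---|---|---|
| (280,2,20): 7.3 | (340,2,34): 8.0 | (372,2,6): 17.9 |
| **(408,2,0): 21.0** | (612,2,34): 15.9 | (627,3,45): 6.4 |
| (723,3,39): 7.4 | (795,3,15): 14.2 | (1275,3,51): 14.3 |
| **(1360,4,0): 19.8** | **(1428,3,0): 27.2** | **(1632,3,0): 30.5** |
| (1632,4,68): 9.6 | (1819,5,51): 7.5 | (3315,5,85): 13.2 |
| (3859,5,51): 17.8 | (6307,7,119): 12.7 | |

The bold entries have $q>0$, so $T\ge T^*>T_0$ and they lie in $\mathcal D$. The rest lie outside $\mathcal D$ by (6). This gives the last column of Table 1.

Distinct points of $\mathcal D$ give distinct values of $x$. The totals in degrees 1 to 5 are therefore
$$1,\qquad 2+7+1=10,\qquad 10+4=14,\qquad 62+16+10=88,\qquad 22+5+2=29.\qquad∎$$

## 6. A cubic series in closed form

Let $\alpha=-1.27816\ldots$ be the real root of $\alpha^3-\alpha^2+\alpha+5$. The series of discriminant $-748$ is
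$$\sum_{n\ge0}A_n\,\frac{1782\,(2769-1614\alpha+709\alpha^2)\,n+941221-549984\alpha+242338\alpha^2}{(149-84\alpha+38\alpha^2)^{n+2}}=\frac{81\sqrt{11}}{2\pi}.$$

To prove this, put $\nu=\big(\theta^2T/\theta T-(2\pi y)^{-1}\big)/\theta T$. Since $z=-2T\,\theta T/\sqrt{Q(T)}$, formula (2) gives
$$\lambda=1+T\nu-\frac{TQ'(T)}{2Q(T)}. \tag{9}$$
At $\tau_0=(-17+\sqrt{-187})/34$, the rational series of [HSY1] and the uniqueness in Theorem B(1) give $T=-21$ and $\lambda=307/748$. Hence $\nu(\tau_0)=-45/748$.

The point $2\tau_0$ is an integer translate of the point of discriminant $-748$ in Table 1. By [HSY1, Corollary 4.3], $S(\tau)=T(2\tau)$ satisfies
$$2(S^3+T^3)-S^2T^2+10ST(S+T)+S^2+8ST+T^2-12(S+T)-9=0. \tag{10}$$
At $T=-21$ this becomes $S^3-325S^2+2115S-8919=0$. Its only real root is $S=149-84\alpha+38\alpha^2$.

Write $S=\phi(T)$ near $\tau_0$. The chain rule gives
$$\nu(2\tau_0)=\frac{\phi''+\phi'\,\nu(\tau_0)}{\phi'^2}.$$
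Compute $\phi'$ and $\phi''$ from (10), substitute in (9), and reduce using $\alpha^3=\alpha^2-\alpha-5$. With $G=2769-1614\alpha+709\alpha^2$, this gives
$$\lambda(2\tau_0)=\frac{941221-549984\alpha+242338\alpha^2}{1782\,G},\qquad Q(S)=272\,G^2.$$
Thus $w(2\tau_0)=4\sqrt{17}\,G/S^2$, and the identity follows from Theorem A(3).
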